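# Distributed Computing for All Functions of the Joint Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider function computation with side-information at the decoder, for i.i.d. sources with arbitrary support. Kuzuoka and Watanabe determined the optimal rate when the function is the type of a symbol-wise function and the error probability vanishes. We determine it for every sequence of permutation-invariant functions and every error probability. The main step shows that, as far as the joint type is concerned, no code is asymptotically more useful than Wyner–Ziv coding followed by the transmission of a marginal type. For vanishing error, the optimal rate is always a conditional hypergraph entropy. For sums in an abelian group, it is an explicit step function of the error probability. In particular, the strong converse holds for the Kuzuoka–Watanabe theorem.

## I. Introduction

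An encoder sees $X^n$ and sends one message to a decoder, which holds $Y^n$ and wants $f_n(X^n,Y^n)$. The Slepian–Wolf rate [1] is always enough, and the question is what the least rate is.

For symbol-wise functions, the answer is the conditional graph entropy of Orlitsky and Roche [2]. Ahlswede and Csiszár [3] showed that functions with very few values, such as the joint type, may need the full Slepian–Wolf rate. Kuzuoka and Watanabe [4] found intermediate rates. For i.i.d. sources with arbitrary support, they proved that computing the type of a symbol-wise function costs a conditional hypergraph entropy [4, Theorem 2]. Their converse alters one symbol of $Y^n$ and learns about $X^n$ from the change in the decoder's output. It needs a vanishing error probability and a function that reacts to single symbols. Watanabe [5] carried this method over to several encoders. The strong converse for function computation was raised in [6] and is known for symbol-wise functions [7].

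Permutation-invariant functions have also been studied in communication complexity, with worst-case bounds that are tight up to polynomial or logarithmic factors [8], [9]. Bounds tight up to constant factors are known for Gap-Hamming-Distance [10] and for the information complexity of an XOR of many instances [11], [12]. These results do not identify the optimal rate.

### A. Contributions

We remove from [4, Theorem 2] both the restriction on the form of the function and the restriction on the error probability.

1. Theorem 1 gives the optimal rate for arbitrary functions of the joint type and every error probability $\varepsilon\in[0,1)$. The optimization over codes reduces to one over test channels with a bounded alphabet.
2. Theorem 2 evaluates this rate for $\varepsilon=0$ as a hypergraph entropy.
3. Theorem 3 evaluates it for sums in an abelian group and all $\varepsilon$. A special case is [4, Theorem 2] with a strong converse.

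The coding scheme is that of [4], built on [13]. Similar schemes and Gaussian projections appear in multiterminal estimation [14], [15]. The new part is the converse. It uses the familiar auxiliary variable $(M,X^{k-1},Y_{k+1}^n)$ [16], and it splits a sum between the two terminals, as proofs of XOR lemmas do [11], [12]. It also borrows the idea of proving Gaussianity by entropy growth [17], [18], and Marton's coupling inequality [19].

### B. Organization of Paper

Section II states the problem, and Section III explains the idea. Section IV contains the general theorem. Section V treats vanishing error and sums. The lemmas are proved in the appendices.

### C. Notation

Logarithms are natural, and $I(\cdot\wedge\cdot)$ is mutual information. A "$+$" in place of an index means summation over that index. The *margins* of an array indexed by $(x,y)$ are its row and column sums, and $e_{xy}$ is the unit array at $(x,y)$. "W.h.p." means with probability tending to one. Two sequences of laws are *close* if their total variation distance tends to zero.

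## II. Problem Formulation

Let $(X^n,Y^n)$ be i.i.d. with law $P=P_{XY}$ on finite alphabets. The support $\mathcal S$ of $P$ is arbitrary. We assume $P_X>0$ and put
$$V=P_{Y|X},\qquad N=\sum_{k=1}^n e_{X_kY_k}\in\mathbb Z^{\mathcal S},\qquad T=(N(x,+))_{x\in\mathcal X}.$$
A function that is invariant under simultaneous permutations of its two arguments has the form $f_n(X^n,Y^n)=F_n(N)$. We let $F_n:\mathbb Z^{\mathcal S}\to\mathcal Z_n$ be arbitrary, with no relation between different $n$.

**Definition 1.** A code consists of a message $M=\varphi_n(X^n)\in\mathcal M_n$ and an output $\psi_n(M,Y^n)$. Its error probability is $\mathrm P_{\rm e}=\Pr(\psi_n(M,Y^n)\ne F_n(N))$. The optimal rate $R_\varepsilon$ is the infimum of $\limsup_n\frac1n\log|\mathcal M_n|$ over sequences of codes with $\limsup_n\mathrm P_{\rm e}\le\varepsilon$.

View $\mathcal S$ as the edge set of a bipartite graph. A *loop* is a simple cycle in this graph, identified with the array that is alternately $+1$ and $-1$ along it. For $\mathcal B\subseteq\mathcal X$, let $\Lambda_{\mathcal B}$ be the lattice of integer arrays on $\mathcal S\cap(\mathcal B\times\mathcal Y)$ with zero margins. It has a basis of loops, namely the fundamental cycles of a spanning forest.

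A *test channel* is a finite random variable $U$ with $U-X-Y$ a Markov chain. We write
$$I_U=I(U\wedge X|Y),\qquad \mathcal B_u=\operatorname{supp}P_{X|U=u}.$$

## III. Motivating Idea

Suppose that the decoder learns $U^n$ by Wyner–Ziv coding. It then knows the counts of $(U_k,Y_k)$, and the counts of $(U_k,X_k)$ cost only $O(\log n)$ more bits. So, for each $u$, it knows the margins of the table that counts the pairs $(X_k,Y_k)$ with $U_k=u$. What remains hidden is a displacement along loops. This displacement lies in a lattice and is approximately Gaussian at scale $\sqrt n$.

For an arbitrary code, consider an observer who starts with $(M,X^n)$ and exchanges $X_k$ for $Y_k$, for $k=n,\dots,1$. We sort the positions into tables according to the posterior of $X_k$ given the rest of what this observer holds. Each exchange increases the conditional entropy of the tables. We show that it grows as fast as the entropy of a Gaussian with the same second moment. The final posterior is therefore Gaussian given the margins, and $(M,Y^n)$ adds nothing to those margins.

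## IV. Results for Functions of the Joint Type

### A. The Lattice and the Covariance of a Test Channel

Give $\mathbb R^{\mathcal S}$ the inner product $\langle v,v'\rangle=\sum v(x,y)v'(x,y)/P(x,y)$.

**Definition 2.** The lattice of $U$ is $L_U=\sum_u\Lambda_{\mathcal B_u}$. Its covariance is the self-adjoint operator $0\preceq\Sigma_U\preceq I$ given by
$$\langle v,\Sigma_Uv\rangle=\min_{g_1,g_2}\mathbb E\Big[\Big(\frac{v(X,Y)}{P(X,Y)}-g_1(U,X)-g_2(U,Y)\Big)^2\Big].\tag{1}$$

The range of $\Sigma_U$ is the real span of $L_U$; see Appendix A.

**Definition 3.** Let $\xi$ be an independent standard Gaussian vector in this inner product space. Given $T=t$, let $e_n(U|t)$ be the least probability of error in guessing $F_n(N)$ from
$$\text{the coset }N+L_U\quad\text{and}\quad O=(I-\Sigma_U)^{1/2}N+\sqrt n\,\Sigma_U^{1/2}\xi .\tag{2}$$
Put $e_n^*(R|t)=\inf\{e_n(U|t):I_U\le R\}$.

### B. Coding Theorem

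**Theorem 1.** For every $P_{XY}$, every sequence $\{F_n\}$ and every $\varepsilon\in[0,1)$,
$$R_\varepsilon=\inf\Big\{R\ge0:\ \limsup_{n\to\infty}\mathbb E\,e_n^*(R|T)\le\varepsilon\Big\}.$$
In the definition of $e_n^*$ it suffices to take $|\mathcal U|\le|\mathcal X|+1+d(d+1)/2$, where $d=\operatorname{rank}\Lambda_{\mathcal X}$.

**Remark 1.** The proof uses only that the loss lies in $[0,1]$. It therefore applies to any such loss depending on $N$ and the output, which covers approximate computation and list decoding.

### C. Proof of Theorem 1

A *design* for $t$ is a nonnegative integer array $q(u,x)$ with $q(+,x)=t(x)$. Its *table* $J$ has independent rows $J(u,x,\cdot)\sim\mathrm{Mult}(q(u,x),V(\cdot|x))$. Let $\tilde e_n(q)$ be the least error in guessing $F_n(J(+,\cdot,\cdot))$ from $(J(u,+,y))_{u,y}$.

**Lemma 1.** Fix $U$. Let $q_n$ be designs for $t_n$ such that $q_n/n\to P_{UX}$ and $q_n$ vanishes wherever $P_{UX}$ does. Then $\tilde e_n(q_n)-e_n(U|t_n)\to0$.

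**Lemma 2.** The cardinality bound in Theorem 1 holds. Moreover, for $R\ge0$ and $\eta>0$, there is a finite family $\mathcal F$ of test channels with $I_U\le R+\eta$ such that $\min_{U\in\mathcal F}e_n(U|t)\le e_n^*(R|t)$ for all $n,t$.

The converse follows from the next proposition.

**Proposition 1.** Consider codes with $\limsup\frac1n\log|\mathcal M_n|\le R$, and let $\eta>0$. There are test channels $U_n$, chosen at random depending on $X^n$ from a fixed finite family, such that
$$\limsup_n\Pr(I_{U_n}>R+\eta)\le\eta,\qquad \mathrm P_{\rm e}\ge\mathbb E\,e_n(U_n|T)-o(1).$$

To prove it, we extract a design from the code. Write $x\sim x'$ if $(x,y),(x',y)\in\mathcal S$ for some $y$. A distribution $w$ on $\mathcal X$ is *connected* if its support is connected under $\sim$. Let $H_w$ and $w(x|y)$ be the conditional entropy and the conditional law of $X$ given $Y$ under $w\times V$.

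**Lemma 3.** For $\zeta>0$ there are a finite set $\mathcal W$ of connected distributions and a continuous, positively homogeneous map $\lambda:\mathbb R_+^{\mathcal X}\to\mathbb R_+^{\mathcal W}$ such that, for every distribution $\pi$,
$$\sum_w\lambda_w(\pi)w=\pi,\qquad\sum_w\lambda_w(\pi)H_w\ge H_\pi-\zeta .$$
If $\operatorname{supp}w$ lies in a component $\mathcal B$ of $\operatorname{supp}\pi$, then $\lambda_w(\pi)=\lambda_w(\pi\mathbf 1_{\mathcal B})$.

*Labels.* Put
$$\Omega_k=(M,X^{k-1},Y_{k+1}^n),\qquad \pi_k=P_{X_k|\Omega_k},\qquad \kappa(w|\pi,x)=\frac{\lambda_w(\pi)w(x)}{\pi(x)}.$$
Given $(X^n,Y^n)$, draw independent labels $W_k\sim\kappa(\cdot|\pi_k,X_k)$. Then
$$(X_k,Y_k)\sim w\times V\quad\text{given }\Omega_k\text{ and }W_k=w.\tag{3}$$
Given $X^n$, all the variables can be generated in the order $W_n,Y_n,\dots,W_1,Y_1$, with each $Y_k$ drawn afresh from $V(\cdot|X_k)$.

Let $N_k(w,x,y)$ count the positions $j>k$ with $(W_j,X_j,Y_j)=(w,x,y)$. Put $N_k(w)=N_k(w,+,+)$ and $b=n^{0.51}$.

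Call $\alpha\in\mathbb R_+^{\mathcal W}$ *admissible* if $\sum_w\alpha_ww(x)<P_X(x)$ for all $x$. It defines a test channel $U_\alpha$ with $P_{UX}(w,x)=\alpha_ww(x)$. The remaining mass of $x$ goes to a symbol $\bar x$ that reveals $x$. Thus
$$I_{U_\alpha}=H(X|Y)-\sum_w\alpha_wH_w.$$

**Lemma 4.** If $\zeta$ is small enough, there are $\theta>0$ and, for each $n$, a vector $A$ with the following properties. It is generated from $X^n$ and fresh randomness, it lies in a fixed finite set of admissible vectors, and:

- (a) Except with superpolynomially small probability, $N_k(w,x,y)=N_k(w)w(x)V(y|x)+O(b)$ for all $k,w,x,y$.
- (b) W.h.p., $N_0(w)\ge n(A_w+\theta/2)$ whenever $A_w>0$.
- (c) $\limsup_n\Pr(I_{U_A}>R+\eta)\le\eta$.

*Pools.* Set $q(w,x)=\lfloor nA_ww(x)\rfloor$. A position $k$ with $(W_k,X_k)=(w,x)$ is *regular* if $N_k(w)<nA_w-n^{0.6}$. It is *pooled* if it is regular or if $N_k(w,x,+)<q(w,x)$. Write $N_k=J_k+B_k$, where $J_k$ counts the pooled positions, and put
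$$C_k=\big(A,\ T,\ B_k,\ \text{the margins of }J_k(w,\cdot,\cdot)\text{ for all }w\big).$$
The next lemma is the core of the paper.

**Lemma 5.** The law of $(M,Y^n,C_0,J_0)$ is close to a law under which the distribution of $J_0$ given $(M,Y^n,C_0)$ depends only on $A$ and the margins of the tables $J_0(w,\cdot,\cdot)$.

*Proof of Proposition 1.* Put each pooled position in class $W_k$, and each other position in class $\bar x$, where $x=X_k$. Let $J^*(u,x,y)$ be the resulting counts, so that $N=J^*(+,\cdot,\cdot)$. Let $C^*$ consist of $A$, $T$ and the margins of all the tables $J^*(u,\cdot,\cdot)$.

The variable $C^*$ is a function of $C_0$. It determines the margins of $J_0$ and the whole of each $J^*(\bar x,\cdot,\cdot)$. By Lemma 5, the law of $((M,Y^n),C^*,N)$ is close to that of a Markov chain. Hence $\mathrm P_{\rm e}+o(1)$ is at least the least error in guessing $F_n(N)$ from $C^*$.

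The class of position $k$ is decided before $Y_k$ is drawn. We may therefore prepare an independent i.i.d. $V(\cdot|x)$ stack for each pair $(u,x)$, and take $Y_k$ from the top of the appropriate stack.

On the event in Lemma 4(a), for large $n$, every regular position satisfies $N_k(w,x,+)<q(w,x)$. Together with Lemma 4(b), this shows that w.h.p. exactly $q(w,x)$ entries are taken from stack $(w,x)$. Then exactly $q(\bar x,x):=T(x)-\sum_wq(w,x)$ entries are taken from stack $(\bar x,x)$.

These numbers depend only on $(A,T)$, which is independent of the stacks. Thus $J^*$ agrees w.h.p. with the table of the design $q$, and $\mathrm P_{\rm e}\ge\mathbb E\,\tilde e_n(q)-o(1)$. Since $A$ has a fixed finite range and $T/n\to P_X$, Lemma 1 gives the claim with $U_n=U_A$. ∎

*Converse part.* Take codes of rate at most $R$ with $\limsup\mathrm P_{\rm e}\le\varepsilon$. Proposition 1 gives $\limsup\mathbb E\,e_n^*(R+\eta|T)\le\varepsilon+\eta$ for all $\eta>0$. By monotonicity in the rate, $\limsup\mathbb E\,e_n^*(R'|T)\le\varepsilon$ for every $R'>R$. ∎

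*Direct part.* Suppose $\limsup\mathbb E\,e_n^*(R|T)\le\varepsilon$, and take $\mathcal F$ from Lemma 2. For each $t$ within $b$ of $nP_X$, choose $U\in\mathcal F$ minimizing $e_n(U|t)$. Choose a design $q(u,x)=t(x)P_{U|X}(u|x)+O(1)$ that vanishes where $P_{UX}$ does.

Draw $e^{n(I(U\wedge X)+\eta)}$ codewords uniformly among the sequences with counts $q(\cdot,+)$. Assign them at random to $e^{n(I_U+3\eta)}$ bins. The encoder sends $T$ and the bin of the first codeword whose joint counts with $X^n$ equal $q$. Each codeword has this property with probability $e^{-nI(U\wedge X)+o(n)}$, so one exists w.h.p.

The expected number of codewords jointly typical with $Y^n$ is at most $e^{n(I_U+\eta)+o(n)}$. Hence the decoder identifies the chosen codeword $U^n$ w.h.p. Given $X^n$ and the codebook, the counts of $(U^n,X^n,Y^n)$ are distributed as the table of $q$. By Lemmas 1 and 2, the average error is at most $\mathbb E\,e_n^*(R|T)+o(1)$. Some fixed choice of codebooks does as well, at rate at most $R+4\eta$. ∎

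## V. Results for Vanishing Error and for Sums

### A. Hypergraph Entropy and Sensitive Loops

Our hypergraphs $\mathcal G$ are families of subsets of $\mathcal X$ that contain the singletons and are closed under taking subsets. Their conditional entropy is
$$H_{\mathcal G}(X|Y)=\min\{I_U:\mathcal B_u\in\mathcal G\text{ for all }u\}.$$
Replacing $U$ by $\mathcal B_U$ shows that this agrees with the definition in [4].

**Definition 4.** The sensitivity of $F_n$ along a loop $\delta$ is
$$\sigma_n(\delta|t)=\max_{j\in\mathbb Z,\ |j|\le\sqrt n}\Pr\big(F_n(N+j\delta)\ne F_n(N)\,\big|\,T=t\big).$$
Let $\mathcal G_n^\gamma(t)$ consist of the sets $\mathcal B$ such that $\sigma_n(\delta|t)\le\gamma$ for every loop $\delta\in\Lambda_{\mathcal B}$.

### B. Coding Theorems

**Theorem 2.** For every $P_{XY}$ and every sequence $\{F_n\}$,
$$R_0=\lim_{\gamma\downarrow0}\ \inf\Big\{R:\ \lim_{n\to\infty}\Pr\big(H_{\mathcal G_n^\gamma(T)}(X|Y)>R\big)=0\Big\}.$$

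There are finitely many hypergraphs on $\mathcal X$, so $R_0$ is the conditional entropy of one of them.

Next, let $\mathbb G$ be an abelian group, let $f:\mathcal S\to\mathbb G$, and put $\phi(v)=\sum v(x,y)f(x,y)$. For a subgroup $\mathbb H$, let $\mathcal G(\mathbb H)=\{\mathcal B:\phi(\Lambda_{\mathcal B})\subseteq\mathbb H\}$.

**Theorem 3.** For $F_n(N)=\phi(N)=\sum_kf(X_k,Y_k)$ and every $\varepsilon\in[0,1)$,
$$R_\varepsilon=\min\Big\{H_{\mathcal G(\mathbb H)}(X|Y):\ \mathbb H\text{ a subgroup of }\mathbb G,\ |\mathbb H|\le\frac1{1-\varepsilon}\Big\}.$$

**Example 1 (strong converse).** The counts of a symbol-wise function with values in $\mathcal V$ form a sum in $\mathbb Z^{\mathcal V}$, whose only finite subgroup is $\{0\}$. The equation $\phi(\delta)=0$ is the balanced condition of [4], so $\mathcal G(\{0\})$ consists of their solvable hyperedges. The rate in [4, Theorem 2] is therefore optimal for every $\varepsilon<1$.

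**Example 2.** Let $X,Y$ be independent and uniform on $\mathbb Z_4$, and let $f(x,y)=xy\in\mathbb Z_4$. Then $R_\varepsilon$ is 2 bits for $\varepsilon<1/2$, 1 bit for $1/2\le\varepsilon<3/4$, and zero thereafter.

**Example 3.** In the card game of [2], [4], $(X,Y)$ is uniform on the pairs of distinct elements of $\{0,1,2\}$. Computing the number of rounds with $X_k<Y_k$ costs $1/2$ bit per round [4]. Suppose that the decoder asks only whether this number exceeds $n/2$.

Up to sign there is one loop. It uses all three rows and changes the number by one. By the central limit theorem, its sensitivity is bounded away from zero when $t=nP_X+O(\sqrt n)$. Theorem 2 gives the same hypergraph as in [4], so $R_0$ is still $1/2$ bit. Here a change of one symbol alters the answer only with probability $O(n^{-1/2})$.

### C. Proofs of Theorems 2 and 3

**Lemma 6.** Fix $U$, and let $t_n/n\to P_X$ along any subsequence of lengths.

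- (a) $e_n(U|t_n)\to0$ if and only if $\sigma_n(\delta|t_n)\to0$ for every loop $\delta\in\bigcup_u\Lambda_{\mathcal B_u}$.
- (b) If $F_n=\phi$, then $e_n(U|t_n)\to1-1/|\phi(L_U)|$, where $1/\infty=0$.

*Proof of Theorem 2.* For codes of rate at most $R$ with vanishing error, Proposition 1 gives $e_n(U_n|T)\to0$ in probability. The family of test channels is finite. So Lemma 6(a) shows that, for each $\gamma>0$, w.h.p. all the sets $\mathcal B_u$ of $U_n$ belong to $\mathcal G_n^\gamma(T)$. Hence
$$\limsup_n\Pr\big(H_{\mathcal G_n^\gamma(T)}(X|Y)>R+\eta\big)\le\eta.$$
Letting $\eta\downarrow0$ proves the converse.

If $R$ exceeds the claimed value, there are $\gamma_n\to0$ such that w.h.p. $H_{\mathcal G_n^{\gamma_n}(T)}(X|Y)\le R$. Fix one optimal test channel for each hypergraph. Lemma 6(a) gives $e_n^*(R|T)\to0$ in probability, and Theorem 1 applies. ∎

*Proof of Theorem 3.* An optimal $U$ for $\mathcal G(\mathbb H)$ has $\phi(L_U)\subseteq\mathbb H$. Lemma 6(b) and Theorem 1 give the direct part.

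If $R+\eta$ is below the claimed minimum, every $U$ with $I_U\le R+\eta$ has $|\phi(L_U)|\ge h_0:=\lfloor1/(1-\varepsilon)\rfloor+1$. By Proposition 1, codes of rate $R$ satisfy $\liminf\mathrm P_{\rm e}\ge(1-\eta)(1-1/h_0)$. This exceeds $\varepsilon$ for small $\eta$. ∎

## VI. Conclusion

For i.i.d. sources, Wyner–Ziv coding with a marginal type is optimal for every function of the joint type and every error probability. The test channel may depend on the encoder's type, and it matters only through its rate, lattice and covariance. Sources with memory, which [4, Theorem 1] treats for informative functions, and systems with two encoders are not covered here.

## Appendix A: Proofs of Lemmas 1 and 2

A *discrete Gaussian* is a law on a lattice coset with weights proportional to a Gaussian density. Its "center" and "covariance" refer to that density. For a fixed lattice $L$ of rank $l$, Poisson summation gives
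$$\sum_{v\in L}e^{-\|v-a\|^2/2m}=c_L\,m^{l/2}(1+o(1))\qquad(m\to\infty),\tag{4}$$
uniformly in $a\in\operatorname{span}L$. We use three consequences, for covariance $n$ times a fixed form.

- The image of a discrete Gaussian under an integer linear map is close to the discrete Gaussian with the image coset, center and covariance. This follows by applying (4) on each fiber.
- Moving the center by $o(\sqrt n)$ within the span gives a close law. This follows by applying (4) to the Hellinger affinity.
- After centering and division by $\sqrt n$, the law converges weakly to the Gaussian, uniformly over cosets. This follows from Riemann sums.

*Proof of Lemma 1.* Write $L=L_U$ and $\Sigma=\Sigma_U$. Let $\mathcal E$ be the space of arrays on $\operatorname{supp}P_{UXY}$ with $v(u,x,+)=0$, with squared norm $\sum v^2/P_{UXY}$. Let $Q$ be the orthogonal projection onto the subspace where also $v(u,+,y)=0$.

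Let $s$ be summation over $u$, viewed as a map onto the arrays with zero row sums. Then $(s^*v)(u,x,y)=P_{U|X}(u|x)v(x,y)$ and $ss^*=I$. By least-squares duality, (1) says that $\Sigma=sQs^*$ on arrays with zero row sums, and that $\Sigma$ vanishes on their orthogonal complement. In particular, its range is $\operatorname{span}L$.

Put $\bar J=J-\mathbb EJ$ and $\bar N=s\bar J$. By Stirling's formula, the law of $J$ is close to the discrete Gaussian with weights $e^{-\|\bar J\|^2/2n}$ on the integer arrays with row sums $q_n$. The same holds for $N$. We use these laws from now on.

Given the column sums of $J$, the coset $N+L$ and the vector $G=s(I-Q)\bar J$ are known. The posterior of $N$ is close to the discrete Gaussian on $N+L$ with center $\mathbb EN+G$ and covariance $n\Sigma$.

Given $N$, write $\bar J=s^*\bar N+J^\perp$. Here $J^\perp$ is a centered discrete Gaussian in $\ker s$, and $G=(I-\Sigma)\bar N-sQJ^\perp$. The last term divided by $\sqrt n$ is asymptotically Gaussian with covariance
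$$sQ(I-s^*s)Qs^*=\Sigma-\Sigma^2.$$

Now consider (2). Completing the square shows that the posterior of $N$ is the discrete Gaussian on $N+L$ with covariance $n\Sigma$ and center $\mathbb EN+G'$, where
$$G'=(I-\Sigma)^{1/2}(O-\mathbb EO)=(I-\Sigma)\bar N+\sqrt n\,(\Sigma-\Sigma^2)^{1/2}\xi .$$
We can thus couple the two experiments so that their values of $N$ agree w.h.p. and $(G-G')/\sqrt n\to0$ in probability. The posteriors are then close in probability, so the least errors differ by $o(1)$. ∎

*Proof of Lemma 2.* We first show that $L_{U'}\subseteq L_U$ and $\Sigma_{U'}\preceq\Sigma_U$ imply $e_n(U'|t)\le e_n(U|t)$. There is a contraction $E$ with $(I-\Sigma_U)^{1/2}=E(I-\Sigma_{U'})^{1/2}$. Apply $E$ to the observation $O'$ and add independent Gaussian noise of covariance $n(I-EE^*)$. This simulates $O$, and the finer coset determines the coarser one.

The triple $(P_X,H(X|U,Y),\Sigma_U)$ is the $P_U$-average of a function of $P_{X|U=u}$. It lies in an affine space of dimension at most $|\mathcal X|+d(d+1)/2$. By Carathéodory's theorem, we can preserve it while keeping only the stated number of posteriors. The lattice can only shrink.

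Next, round each $P_{UX}(u,x)$ down to a multiple of $1/j$, and give the removed mass to a symbol revealing $x$. Neither the lattice nor the form (1) increases. For large $j$, uniform continuity shows that the rate increases by at most $\eta$. Only finitely many test channels result. ∎

## Appendix B: Proofs of Lemmas 3 and 4

*Proof of Lemma 3.* Take a fine triangulation of the probability simplex. Let $\mathcal W$ consist of the normalized restrictions of its vertices to the components of their supports. Let $\lambda(\pi)$ maximize $\sum\lambda_wH_w$ subject to $\lambda\ge0$ and $\sum\lambda_ww=\pi$, with ties broken lexicographically.

Splitting into components preserves the conditional entropy, because $Y$ identifies the component. Uniform continuity therefore gives the entropy bound. The program is homogeneous and separates over the components of $\operatorname{supp}\pi$.

By Hoffman's theorem [20], a nonempty polyhedron with a fixed constraint matrix depends Lipschitz-continuously, in Hausdorff distance, on its right-hand side. Applying this at each successive optimization shows that $\lambda$ is continuous. ∎

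*Proof of Lemma 4.*

**Step 1: part (a).** Given $(X^n,Y_{k+1}^n,W_k^n)$, the law of $Y_k$ is $V(\cdot|X_k)$. Given $(M,Y^n,X^{k-1},W^k)$, the law of $X_k$ is $W_k(\cdot|Y_k)$. The latter follows from (3), since $(Y^{k-1},W^{k-1})$ is generated from $(\Omega_k,Y_k)$ alone.

Azuma's inequality in the two directions gives, with the required probability,
$$N_k(w,x,y)=N_k(w,x,+)V(y|x)+O(b)=N_k(w,+,y)w(x|y)+O(b).$$
Hence $N_k(w,x,+)/w(x)$ changes by $O(b)$ between adjacent $x$ in $\operatorname{supp}w$. Connectedness proves (a).

**Step 2: stability of the labels.** Let $\Upsilon$ be jointly distributed with $(X^n,Y^n)$, with $H(\Upsilon)=o(n)$, and put $\tilde\pi_k=P_{X_k|\Omega_k\Upsilon}$. We claim that
$$\frac1n\sum_k\mathbb E\big\|\kappa(\cdot|\pi_k,X_k)-\kappa(\cdot|\tilde\pi_k,X_k)\big\|_1\to0.\tag{5}$$
The source is memoryless, so
$$I(Y_k\wedge\Upsilon|\Omega_k,X_k)\le I(Y_k\wedge\Upsilon|X^n,Y_{k+1}^n),$$
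$$I(X_k\wedge\Upsilon|\Omega_k,Y_k)\le I(X_k\wedge\Upsilon|M,X^{k-1},Y^n).$$
Each right-hand side sums over $k$ to at most $H(\Upsilon)$. By Pinsker's inequality, the average over $k$ of $a_k:=\mathbb E\|P_{\Upsilon|\Omega_kX_k}-P_{\Upsilon|\Omega_kY_k}\|_1$ tends to zero. Define
$$\Delta(\pi,\tilde\pi)=\sum_{x\sim x'}|\tilde\pi(x)\pi(x')-\tilde\pi(x')\pi(x)|,$$
$$\Psi(\pi,\tilde\pi)=\sum_{x,w}w(x)\,|\lambda_w(\pi)\tilde\pi(x)-\lambda_w(\tilde\pi)\pi(x)|.$$
Bayes' rule, and the triangle inequality through a common neighbor $y$, give
$$\mathbb E\Delta(\pi_k,\tilde\pi_k)=\mathbb E\sum_{x\sim x'}\pi_k(x)\pi_k(x')\|P_{\Upsilon|\Omega_k,x}-P_{\Upsilon|\Omega_k,x'}\|_1=O(a_k).$$

Suppose $\Delta=0$ and $\pi(x)\tilde\pi(x)>0$. Then $x$ has the same component in both supports, and $\pi,\tilde\pi$ are proportional on it. Lemma 3 then shows that $\Delta=0$ implies $\Psi=0$. By compactness, for each $\gamma>0$ there is $c_\gamma$ with $\Psi\le\gamma+c_\gamma\Delta$. Thus the average of $\mathbb E\Psi(\pi_k,\tilde\pi_k)$ tends to zero.

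That average is the left side of (5) with an extra factor $\pi_k(X_k)$ inside the expectation. Since $\Pr(\pi_k(X_k)\le\gamma)\le\gamma|\mathcal X|$, (5) follows.

**Step 3: the encoder can predict the label frequencies.** Let $\hat\lambda_w=N_0(w)/n$, and let $\hat\lambda'$ be a conditionally independent copy of $\hat\lambda$ given $X^n$. We show that $\hat\lambda-\hat\lambda'\to0$ in probability. By Chebyshev's inequality, it suffices to prove this for
$$\bar\kappa(X^n,Y^n)=\frac1n\sum_k\kappa(\cdot|\pi_k,X_k).$$

Partition the simplex into finitely many cells of small diameter. Given $X^n$, draw two independent cells from the conditional law of the cell containing $\bar\kappa$. Draw $Y^n$ and $Y'^n$ from $V^n(\cdot|X^n)$ conditioned on the respective cells.

Marton's inequality [19] states that a law $\mu$ can be coupled with a product law $\nu$ at expected Hamming distance at most $\sqrt{n\,\mathrm{KL}(\mu\|\nu)/2}$. Here the average divergence is at most the logarithm of the number of cells. So we can couple $Y^n$ and $Y'^n$ at expected distance $O(\sqrt n)$.

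Their coordinatewise difference $\Upsilon$ modulo $|\mathcal Y|$ has entropy $o(n)$. Both $(X^n,Y^n)$ and $(X^n,Y'^n)$ have law $P^n$, and they yield the same $\tilde\pi_k$. By (5), the two values of $\bar\kappa$ differ by $o(1)$ in probability. Hence the distance between two conditionally independent cells tends to zero in probability. The cell diameter was arbitrary, so the claim follows.

**Step 4: the rate.** W.h.p., $P_{M|Y^n}(M|Y^n)\ge e^{-\sqrt n}/|\mathcal M_n|$. Therefore, w.h.p.,
$$-\sum_k\log P_{X_k|\Omega_kY_k}(X_k|\Omega_k,Y_k)=-\log P_{X^n|MY^n}(X^n|M,Y^n)\ge n(H(X|Y)-R-o(1)).$$
By (a), w.h.p. $-\sum_k\log W_k(X_k|Y_k)=n\sum_w\hat\lambda_wH_w+o(n)$.

The $k$th terms of these two sums differ by the information density of $I(X_k\wedge W_k|\Omega_k,Y_k)$. This information is at most $\zeta$ by Lemma 3. By Pinsker's inequality, the density has mean absolute value at most $\zeta+\sqrt{2\zeta}$. Choose $\zeta$ to make this at most $\eta^2/4$. Markov's inequality gives
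$$\sum_w\hat\lambda_wH_w\ge H(X|Y)-R-\eta/2$$
with probability at least $1-\eta-o(1)$. The same holds for $\hat\lambda'$.

Finally, put $A_w=\theta\max\{0,\lfloor\hat\lambda'_w/\theta\rfloor-1\}$. Then $\hat\lambda'_w-2\theta\le A_w\le(1-\theta)\hat\lambda'_w$. By (a), $\sum_w\hat\lambda'_ww\to P_X$ in probability, so $A$ is admissible w.h.p. When it is not, reset it to zero. Step 3 gives (b), and (c) holds for small enough $\theta$. ∎

## Appendix C: Proof of Lemma 5

Implied constants depend only on $P$, $\mathcal W$ and $\theta$. Put $m_*=n^{0.9}$, $\Lambda_w=\Lambda_{\operatorname{supp}w}$ and $d_w=\operatorname{rank}\Lambda_w$.

Let the coordinates of $r_w(x,y)\in\mathbb R^{d_w}$ form an orthonormal basis of the functions in $L^2(w\times V)$ orthogonal to all $g_1(x)+g_2(y)$. Under $w\times V$,
$$\mathbb E[r_w|X]=0,\qquad\mathbb E[r_w|Y]=0,\qquad\mathbb E[r_wr_w^{\mathsf T}]=I.\tag{6}$$
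For an array $v$, put $r_w(v)=\sum v(x,y)r_w(x,y)$. This maps $\Lambda_w$ bijectively onto a full-rank lattice in $\mathbb R^{d_w}$.

Let $Z(w)\in\Lambda_w$, $w\in\mathcal W$, be independent of each other and of everything else, with weights $e^{-|r_w(v)|^2/2m_*}$. Put
$$K_k=J_k+Z,\qquad\Xi_k=(C_k,K_k),\qquad D_k=(M,X^k,Y_{k+1}^n).$$
The arrays $K_k$ and $J_k$ have the same margins. Also $D_k=(\Omega_k,X_k)$, $D_{k-1}=(\Omega_k,Y_k)$ and $D_0=(M,Y^n)$. Steps 1 and 2 hold both for this $Z$ and for $Z=0$.

**Step 1: entropy growth.** Given $D_k$, the pair $(W_k,Y_k)$ is independent of $\Xi_k$. Given $(W_k,X_k,Y_k)$, the states $\Xi_k$ and $\Xi_{k-1}$ determine each other, and so do $C_k$ and $C_{k-1}$. This is because the counts used in the pooling rule can be read from either state. Define
$$\iota_k=I(X_k\wedge\Xi_{k-1}|\Omega_k,W_k,Y_k),\qquad\beta_k=I(X_k\wedge K_{k-1}|\Omega_k,W_k,Y_k,C_{k-1}).$$
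Conditioning on $W_k$ and then on $X_k$ gives
$$H(\Xi_{k-1}|D_{k-1})\ge H(\Xi_k|D_k)+\iota_k,$$
$$H(K_{k-1}|D_{k-1},C_{k-1})\ge H(K_k|D_k,C_k)+\beta_k.\tag{7}$$
Since $H(\Xi_0)=O(\log n)$, the first inequality yields
$$\sum_k\iota_k=O(\log n),\qquad\sum_k\sqrt{\iota_k}=O(\sqrt{n\log n}).\tag{8}$$

**Step 2: near independence and near invariance.** Fix $k$, and condition on a value of $\Omega_k$ and on $W_k=w$. Write $X,Y,r$ for $X_k,Y_k,r_w$, and $\iota$ for the conditional value of $\iota_k$. Then $(X,Y)\sim w\times V$, and $\Xi_k-X-Y$ is a Markov chain.

Let $\Theta=\Xi_k$ if $k$ is regular, and $\Theta=*$ otherwise. Adding an array $v$ to a state means adding it to $K(w)$ and updating the margins, with $*+v=*$. Then $\Theta+e_{XY}$ is a function of $\Xi_{k-1}$.

Let $\mu_x$ be the law of $\Theta$ given $X=x$. The distance $\mathsf d(\mu,\nu)=\|\sqrt\mu-\sqrt\nu\|_2$ satisfies $\mathsf d^2\le\mathrm{KL}$. Hence
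$$\mathsf d(\mu_x+e_{xy},\ \mu_{x'}+e_{x'y})=O(\sqrt\iota)$$
whenever $(x,y),(x',y)\in\operatorname{supp}(w\times V)$.

Fix $x_0\in\operatorname{supp}w$. Following a path from $x$ to $x_0$ gives a fixed integer array $s_x$, with zero column sums and row sums $\mathbf 1_{x_0}$ subtracted from $\mathbf 1_x$, such that
$$\mathsf d(\mu_x+s_x,\mu_{x_0})=O(\sqrt\iota).\tag{9}$$
Following a loop $\delta\in\Lambda_w$, and using connectedness, gives for every $x\in\operatorname{supp}w$
$$\|(\mu_x+\delta)-\mu_x\|_1=O(\sqrt\iota).\tag{10}$$

Put $\tilde\Theta=\Theta+s_X$, and let $\tilde C$ be its $C$-part, with $\tilde C=*$ if $\Theta=*$. On the regular event, $(\tilde C,Y)$ and $(C_{k-1},Y)$ determine each other. Indeed, their margins differ by one in row $x_0$ and column $Y$.

Put $\chi=\|P_{X|\tilde\Theta}-w\|_1+\|P_{X|\tilde C}-w\|_1$. With $\nu_x=\mu_x+s_x$ and $\nu=\sum_xw(x)\nu_x$, we have $\sum(\nu_x-\nu_{x'})^2/\nu=O(\mathsf d^2(\nu_x,\nu_{x'}))$. So (9), Bayes' rule and convexity give
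$$\mathbb E\chi^2=O(\iota).\tag{11}$$

**Step 3: adding $Z$ is harmless.** In this step, use the states with $Z=0$. Let $\mu$ be the law of $(D_0,\Xi_0)$. Let $j_w$ be the number of regular positions with label $w$, which is a function of $C_0$.

The measure $j_w\mu$ is the sum over $k$ of the laws of $(D_0,\Xi_0)$ restricted to the event that $k$ is regular with label $w$. The evolution from $(D_k,W_k,\Xi_k)$ to $(D_0,\Xi_0)$ is a Markov kernel that commutes with adding a loop. By (10) and (8),
$$\big\|j_w\cdot\big((\mu+\delta)-\mu\big)\big\|_1=O(\sqrt{n\log n}).$$

The event in Lemma 4(b) is determined by $C_0$. On it, $j_w$ is of order $n$ whenever $A_w>0$. On this event, adding one loop to such a pool therefore changes the law by $O(\sqrt{(\log n)/n})$.

The coefficients of the Gaussian $Z(w)$ in a basis of loops have mean absolute value $O(\sqrt{m_*})$. Since $m_*\log n=o(n)$, the laws of
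$$\big(D_0,C_0,(J_0(w))_{w:A_w>0}\big)\quad\text{and}\quad\big(D_0,C_0,(J_0(w)+Z(w))_{w:A_w>0}\big)\tag{12}$$
are close. Pools with $A_w=0$ are empty. From now on, $Z$ is Gaussian.

**Step 4: a lower bound on $\beta_k$.** Put $\rho_k(w)=r_w(K_k(w))$ and $m_k(w)=m_*+J_k(w,+,+)$. By (6), $\rho_k(w)$ is a martingale as $k$ decreases. Azuma's inequality and the Gaussian tail of $Z$ show that all $|\rho_k(w)|\le b/2$, except with superpolynomially small probability. We omit error terms bounded by the conditional probability of this exception, since their averages sum to $o(1)$.

Return to the conditioning of Step 2, and let $\beta$ be the conditional value of $\beta_k$. Let $h$ be the Euclidean projection onto the ball of radius $b$. Put
$$\rho=\rho_k(w),\qquad\rho'=\rho+r(X,Y),\qquad\tilde\rho=\rho+r(s_X),\qquad\tau=\frac{\mathbf 1[k\text{ regular}]}{m_k(w)}.$$
The three vectors are within $O(1)$ of each other. The variable $\tau$ is a function of $\tilde C$, and also of $C_{k-1}$. On the regular event, $\rho'$ is a function of $K_{k-1}$, and $\tilde\rho$ is a function of $\tilde\Theta$.

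Apply the variational lower bound for divergence with the test function $\ell(x)=\tau\,r(x,Y)\cdot h(\rho')$. Writing $p(x)=\Pr(X=x|\tilde C,Y)$, we get
$$\beta\ge\mathbb E\ell(X)-\mathbb E\log\sum_xp(x)e^{\ell(x)}\ge\mathbb E\ell(X)-\mathbb E\sum_xp(x)\Big(\ell(x)+\frac{\ell(x)^2}2\Big)-O\Big(\frac{b^3}{m_*^3}\Big).\tag{13}$$
Bayes' rule gives $\|P_{X|\tilde C,Y=y}-w(\cdot|y)\|_1=O(\chi)$ for every possible $y$. We estimate the three terms in (13).

*The first term.* Since $\mathbb E[r(X,Y)|X,\Xi_k]=0$, we may subtract $h(\rho)$ from $h(\rho')$. With (11), this gives
$$\mathbb E\ell(X)=\mathbb E[\tau|r(X,Y)|^2]=d_w\mathbb E\tau+O(\sqrt\iota/m_*).\tag{14}$$

*The linear term.* Let $\bar r=\sum_xp(x)r(x,Y)$. By (6), $|\bar r|=O(\chi)$ and $\mathbb E[\bar r|\tilde C]=0$. Also $\|P_{Y|\tilde\Theta}-P_{Y|\tilde C}\|_1\le\chi$, so $|\mathbb E[\bar r|\tilde\Theta]|=O(\chi^2)$. Replace $h(\rho')$ by $h(\tilde\rho)$ and condition on $\tilde\Theta$. This yields
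$$\Big|\mathbb E\sum_xp(x)\ell(x)\Big|=O\Big(\frac{\sqrt\iota+b\,\iota}{m_*}\Big).$$

*The quadratic term.* Make the same replacement and condition on $\tilde\Theta$. The weights $P_{Y|\tilde\Theta}(y)P_{X|\tilde C,Y=y}(x)$ are within $O(\chi)$ of $w\times V$. By (6),
$$\mathbb E\sum_xp(x)\ell(x)^2=\mathbb E[\tau^2|h(\rho)|^2]+O\Big(\frac{b+b^2\sqrt\iota}{m_*^2}\Big).$$

Combining the three estimates,
$$\beta\ge\mathbb E\Big[d_w\tau-\tfrac12\tau^2|h(\rho)|^2\Big]-O\Big(\frac{b\,\iota}{m_*}+\frac{b^2\sqrt\iota}{m_*^2}+\frac{b^3}{m_*^3}\Big).\tag{15}$$
By (8), these errors, averaged over the conditioning and summed over $k$, total $O(n^{-0.17})$.

**Step 5: comparison with a Gaussian.** Define
$$\Gamma_k=\sum_w\Big(\frac{d_w}2\log m_k(w)+\frac{|\rho_k(w)|^2}{2m_k(w)}\Big).$$
This changes only at pooled positions. At such a position, with label $w$ and $m=m_k(w)$, the mean of $\Gamma_{k-1}-\Gamma_k$ over $Y_k$ is
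$$\frac{d_w}2\log\Big(1+\frac1m\Big)+\frac{\mathbb E[|r|^2|X]}{2(m+1)}-\frac{|\rho|^2}{2m(m+1)}\le\frac{d_w+\mathbb E[|r|^2|X]}{2m}-\frac{|h(\rho)|^2}{2m^2}+O\Big(\frac{b^2}{m_*^3}\Big).$$
By (14) and (15), the regular positions contribute at most $\sum_k\beta_k+o(1)$ in total.

Each other pooled position contributes at most $O(1/m_*)$. On the event in Lemma 4(a), pool $w$ holds at most $nA_w$ positions, so only $O(n^{0.6})$ of them are not regular. Their total contribution is at most $o(1)$. Together with (7), this gives
$$\mathbb E\Gamma_0-H(K_0|D_0,C_0)\le\mathbb E\Gamma_n-H(K_n|D_n,C_n)+o(1).\tag{16}$$

Let $\mathsf g(\cdot|C_k)$ be the law on families of integer arrays $v(w)$, supported on $\operatorname{supp}(w\times V)$ and having the margins recorded in $C_k$, with weights
$$\prod_w\exp\big(-|r_w(v(w))|^2/2m_k(w)\big).$$
It depends on $C_k$ only through those margins. By (4), $-\log\mathsf g(K_k|C_k)=\Gamma_k+c+o(1)$ uniformly, for a constant $c$. Thus (16) says that
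$$\mathbb E\,\mathrm{KL}\big(P_{K_0|D_0C_0}\,\|\,\mathsf g(\cdot|C_0)\big)\le\mathbb E\,\mathrm{KL}\big(P_{K_n|D_nC_n}\,\|\,\mathsf g(\cdot|C_n)\big)+o(1).$$
The divergence on the right is zero, because $K_n=Z$. Pinsker's inequality and (12) complete the proof. ∎

## Appendix D: Proof of Lemma 6

Condition on $T=t_n$. For integer arrays $v_n$ with zero row sums and $\|v_n\|=O(\sqrt n)$, Stirling's formula shows that $N+v_n$ is contiguous to $N$. That is, events of vanishing probability for $N$ also have vanishing probability for $N+v_n$. For bounded $v_n$, the two laws are close.

If $v_n\in L_U$, both statements also hold for $(N+v_n,O)$ and $(N,O)$. Indeed, $v_n$ lies in the range of $\Sigma_U$, so its effect in (2) is absorbed by a shift of $\xi$ of size $O(\|v_n\|/\sqrt n)$.

*(a)* Suppose an estimator based on (2) equals $F_n(N)$ w.h.p. By contiguity, it also equals $F_n(N+j_n\delta)$ w.h.p., for any $|j_n|\le\sqrt n$ and any of the stated loops. Hence $\sigma_n(\delta|t_n)\to0$.

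Conversely, suppose that these sensitivities vanish, and fix $c>0$. Every $v\in L_U$ with $\|v\|\le2c\sqrt n$ is a sum of $O_c(1)$ terms $j\delta$, with $|j|\le\sqrt n$ and $\delta$ one of the stated loops. By contiguity, $\Pr(F_n(N+v)\ne F_n(N))\to0$ uniformly over these $v$.

Let $N'$ be a conditionally independent copy of $N$ given $N+L_U$, and let $l=\operatorname{rank}L_U$. Within distance $c\sqrt n$ of $\mathbb EN$, Stirling's formula gives $\Pr(N'=N+v|N)=O_c(n^{-l/2})$. There are $O_c(n^{l/2})$ relevant vectors $v$. Summing over them and then letting $c\to\infty$ shows that $F_n(N')=F_n(N)$ w.h.p. So the coset alone suffices to guess $F_n(N)$.

*(b)* Choose fixed $v_1,\dots,v_j\in L_U$ with distinct images under $\phi$. For any estimator, the $j$ events that it equals $\phi(N+v_i)$ are disjoint. Each has probability within $o(1)$ of the success probability. The latter is therefore at most $1/j+o(1)$.

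If $\phi(L_U)$ is infinite, let $j\to\infty$. Otherwise take $j=|\phi(L_U)|$, and note that a uniform guess in $\phi(N)+\phi(L_U)$ attains the bound. ∎
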